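\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}

\begin{document}
\title{Defining $\Z$ in $\Q$ with one ternary form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Koenigsmann's theorem that $\Z$ has a universal
definition in $\Q$. A rational number $t$ fails to be an integer exactly when
$$ax^2+by^2+cz^2+\frac{1}{abc}=4(1+t^2)^2$$
has a rational solution in which $a,b,c$ are positive with sum $4$.
The proof consists of two short lemmas and quotes nothing beyond Serre's
{\em Course in Arithmetic}. The same lemmas show that the non-squares form a
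diophantine subset of $\Q$.\footnote{2020 {\em Mathematics Subject
Classification.} Primary 11U05; Secondary 11E20.\newline
{\em Key words and phrases.} Hilbert's Tenth Problem, universal definition,
diophantine set, ternary quadratic form.}
\end{abstract}

\section{One equation detects the non-integers}

Hilbert's 10th problem asks for an algorithm that tells which polynomial
equations can be solved in integers. By the theorem of Davis, Putnam, Robinson
and Matiyasevich ([M]), there is none. How much of this undecidability passes
directly to $\Q$ depends on how simply $\Z$ can be defined in $\Q$ in the
language of rings. Julia Robinson ([R]) found the first definition, Poonen
([P1]) gave one of the shape $\forall\exists$, and Koenigsmann ([K], Theorem~1)
proved that universal quantifiers alone suffice. We give a new proof of
Koenigsmann's theorem, which appears, with an explicit polynomial, as part (b) of

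\begin{theorem}\label{main}
Let $t\in\Q$.
\begin{enumerate}
\item[(a)]
$t\notin\Z$ if and only if there are $a,b,c,x,y,z\in\Q$ with $a,b,c>0$,
$a+b+c=4$ and
\begin{equation}\label{eq}
ax^2+by^2+cz^2=4(1+t^2)^2-\frac{1}{abc}.
\end{equation}
\item[(b)]
Write $c$ for $4-a-b$, and let $g\in\Z[t;a,b,x,y,z,w_1,\ldots,w_4]$ be
\begin{align*}
g:={}&\Bigl(abc\,\bigl(4(1+t^2)^2-ax^2-by^2-cz^2\bigr)-1\Bigr)^2\\
&+\bigl(a^2+b^2+c^2+w_1^2+w_2^2+w_3^2+w_4^2-8\bigr)^2.
\end{align*}
Then
$$t\in\Z\iff\forall a,b,x,y,z,w_1,\ldots,w_4\in\Q\;\;\;g\neq0.$$
\end{enumerate}
\end{theorem}

As in [K], one obtains

\begin{corollary}
The set $\Q\setminus\Z$ is diophantine (i.e., existentially definable) in $\Q$,
and the $\forall\exists$-theory of $\Q$ is undecidable.
\end{corollary}
\noindent{\em Proof:}
The first claim restates (b). For the second, a polynomial
$F\in\Z[t_1,\ldots,t_k]$ has no zero in $\Z^k$ if and only if
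$\forall\bar t\,\exists\bar u\,
\bigl(F(\bar t)\neq0\vee\bigvee_i g(t_i;\bar u)=0\bigr)$ holds in $\Q$.\qed
\medskip

Koenigsmann's proof has three layers. First, sums of traces of norm-one
quaternions are shown to fill certain semilocal rings. Next, the Jacobson
radicals of these rings are defined existentially. Finally, the primes are
isolated by families of such rings, one family for each odd class modulo~$8$.
Park ([Pa]) and Eisentr\"ager and Morrison ([EM]) carried the method to other
global fields. The simplest earlier proof known to us is that of Daans ([D1]).
It needs only one family for all odd primes, but retains the first two layers,
as does the recent proof of Hu ([H]).

Other work has lowered the number of quantifiers: to $32$ ([ZS]), to $10$
([D2]), and, in preprints of Sun, to $7$ ([S1]) and finally to $3$ ([S2]). The
last bound rests on $2$-descent and a $2$-converse theorem for elliptic curves.
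Our $g$ has degree $14$ and $9$ quantified variables, so it sets no record in
this direction. Recent preprints such as [BB] give an existential definition of
$\Z$ in $\Q$. By Observation~0 of [K] this also yields a universal one, though
from much deeper input.

The proof below needs no definition of a semilocal ring, of a radical, or of
any valuation ring. There are two reasons for this. We apply reciprocity starting from
the real place, so the parameters have to satisfy inequalities rather than
congruences. And the normalization $a+b+c=4$ by itself puts $abc$ into $p\Z_p$
for every prime $p$, including $2$, at which $ax^2+by^2+cz^2$ is anisotropic.
This one element does the work of the radical.

\section{Proof of Theorem \ref{main}}

The plan of using reciprocity to produce some prime, and then showing that
every prime can be produced, is Koenigsmann's. We follow it in the form given by
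Daans ([D1]), with $\infty$ in the role that the prime $2$ has there. Testing
integrality by the square class that an anisotropic ternary form misses goes
back to [R]; for fixed primes see also [D2] and [S2], where definite forms are
used as well. Bypassing the radical by an explicit function of the parameters
is an idea from [D2], where it is combined with the semilocal rings. What we
add is Lemma~\ref{some} and the equation~(\ref{eq}) built on it.

Let $v_p$ denote the $p$-adic valuation, and put $\Q_\infty:=\R$. A quadratic
form is {\em isotropic at} a place $p$ if it has a non-trivial zero over
$\Q_p$, and {\em anisotropic at} $p$ otherwise. We use Dirichlet's theorem on
primes in arithmetic progressions, Lagrange's four-square theorem, and the
following classical
\medskip

\noindent{\bf Facts.} {\em Let $f=aX^2+bY^2+cZ^2$ with $a,b,c\in\Q^\times$, let
$r\in\Q^\times$, and let $p$ be a prime.
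\begin{description}
\item[(A)] Every element of $1+4p\Z_p$ is a non-zero square in $\Q_p$.
\item[(B)] If $p$ is odd and $a,b,c\in\Z_p^\times$, then $f$ is isotropic at $p$.
\item[(C)] The number of places, $\infty$ included, at which $f$ is anisotropic
is finite and even.
\item[(D)] $f$ fails to represent $r$ over $\Q_p$ if and only if $f$ is
anisotropic at $p$ and $-abcr$ is a square in $\Q_p$.
\item[(E)] If $f$ represents $r$ over $\R$ and over $\Q_l$ for all primes $l$,
then $f$ represents $r$ over $\Q$.
\end{description}}
\noindent
All of these are in [Se]. {\bf (A)} is contained in Ch.~II, Theorems 3 and 4.
Since $f$ is isotropic at a place exactly when the Hilbert symbol
$(-a/c,-b/c)$ is $1$ there, {\bf (B)} is contained in Ch.~III, Theorem~1, and
{\bf (C)} is Hilbert reciprocity, Ch.~III, Theorem~3. {\bf (D)} is the ternary
case of Ch.~IV, Theorem~6 and its Corollary. {\bf (E)} is the Hasse--Minkowski
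theorem, Ch.~IV, Theorem~8, Corollary~1.

\subsection*{{\em Step 1:} From forms to primes}

\begin{definition}
A form $f=aX^2+bY^2+cZ^2$ is {\em admissible} if $a,b,c$ are positive rational
numbers with $a+b+c=4$.
\end{definition}

\begin{lemma}\label{some}
For every admissible form $f=aX^2+bY^2+cZ^2$ there is a prime $p$ such that $f$
is anisotropic at $p$ and $abc\in p\Z_p$.
\end{lemma}
\noindent{\em Proof:}
Being definite, $f$ is anisotropic at $\infty$. By {\bf (C)}, it is also
anisotropic at some prime $p$.

If $v_p(a)<0$, then {\bf (A)} gives $u\in\Q_p$ with $u^2=1-4/a$, and
$$f(u,1,1)=a-4+b+c=0,$$
a contradiction. So $a\in\Z_p$, and likewise $b,c\in\Z_p$. The three are not
all units. For odd $p$ this is {\bf (B)}, and for $p=2$ a sum of three units is
a unit, hence is not $4$.\qed

\subsection*{{\em Step 2:} From primes to forms}

For the converse we rescale a form coming from the classical construction of
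the quaternion algebra ramified at $p$ and $\infty$.

\begin{lemma}\label{every}
For every prime $p$ there is an admissible form $f=aX^2+bY^2+cZ^2$ which is
isotropic at all primes $l\neq p$ and satisfies
$$v_p(abc)=1,\qquad abc>\tfrac14,\qquad a,b,c\leq2.$$
\end{lemma}
\noindent{\em Proof:}
For $p=2$, take $(a,b,c)=(1,1,2)$ and use {\bf (B)}.

Let $p$ be odd. By Dirichlet's theorem there is a prime $q\equiv7\pmod 8$ such
that $-q$ is a quadratic non-residue modulo $p$. The form
$$h:=X^2+qY^2+pZ^2$$
is anisotropic at $\infty$. It is also anisotropic at $p$, because for
$(X,Y)\neq(0,0)$ in $\Q_p^2$ the value $X^2+qY^2$ is non-zero and of even
valuation. It is isotropic at $2$, where $-q$ is a square by {\bf (A)}, and at
all $l\nmid2pq$ by {\bf (B)}. By {\bf (C)}, it is then isotropic at the one
remaining place $q$.

The rationals with $v_p=0$ are dense in $\R$, so we can choose two of them,
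$\lambda$ and $\mu$, with $q\lambda^2,\,p\mu^2\in[1,2]$. Put
$$\sigma:=1+q\lambda^2+p\mu^2,\qquad
(a,b,c):=\frac{4}{\sigma}\,(1,\;q\lambda^2,\;p\mu^2).$$
Then $f=\frac4\sigma\,h(X,\lambda Y,\mu Z)$ is admissible and is isotropic at
the same places as $h$. As $-q$ is a non-residue, $v_p(\sigma)=0$, so
$v_p(abc)=1$. As $\sigma\leq5$, we have $abc\geq(4/5)^3>1/4$. Finally, each of
$a,b,c$ is at most the sum of the other two, hence at most $2$.\qed

\subsection*{{\em Step 3:} Solving the equation}

We prove part (a) of the theorem. Put $s:=1+t^2$. For an admissible form $f$,
equation (\ref{eq}) asks that $f$ represent $r:=4s^2-1/(abc)$ over $\Q$, and the
quantity to be tested in {\bf (D)} is
$$-abcr=1-4abcs^2.$$

Suppose $t\in\Z$. Given any admissible $f$, take $p$ from Lemma~\ref{some}.
Then $-abcr\in1+4p\Z_p$ is a non-zero square in $\Q_p$, by {\bf (A)}. By
{\bf (D)}, $f$ does not represent $r$ over $\Q_p$, so (\ref{eq}) has no rational
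solution.

Suppose $t\notin\Z$. Choose a prime $p$ with $v_p(t)<0$, and take $f$ from
Lemma~\ref{every}. Since $s\geq1$ and $abc>1/4$, we have $r>0$, so $f$
represents $r$ over $\R$. At each prime $l\neq p$ the form $f$ is isotropic, so
it represents $r$ over $\Q_l$, by {\bf (D)}. At $p$ we have $v_p(s)\leq-2$ and
$v_p(4)\in\{0,2\}$, so
$$v_p(4abcs^2)=v_p(4)+1+2v_p(s)$$
is negative and odd. Hence $-abcr$ has odd valuation and is not a square in
$\Q_p$. By {\bf (D)}, $f$ represents $r$ over $\Q_p$ too. By {\bf (E)},
equation (\ref{eq}) has a rational solution.\qed

\subsection*{{\em Step 4:} Removing the inequalities}

It remains to deduce part (b). If $t\notin\Z$, the solution found in Step~3 has
$0<a,b,c\leq2$, so $a^2+b^2+c^2\leq2(a+b+c)=8$. Writing $8-a^2-b^2-c^2$ as a sum
of four rational squares, we obtain a zero of $g$.

Conversely, at a rational zero of $g$ both squares vanish. The first gives
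$abc\neq0$ and (\ref{eq}), and the second gives $a^2+b^2+c^2\leq8$. If one of
$a,b,c$ were negative, the other two would have sum greater than $4$, and the
sum of their squares would exceed $8$. So $a,b,c>0$, and $t\notin\Z$ by (a).
This completes the proof of Theorem~\ref{main}.\qed

\section{A second diophantine predicate}

Poonen ([P2]) used Ch\^atelet surfaces to show that the non-squares are
diophantine in $\Q$, and Koenigsmann ([K]) derived this again from his
definition of the radicals. Our two lemmas give it directly.

\begin{proposition}
A positive rational number $d$ is a non-square if and only if some admissible
form $f=aX^2+bY^2+cZ^2$ represents
$$r:=d\Bigl(4-\frac{1}{abc}\Bigr)$$
over $\Q$. In particular, the set of non-squares is diophantine in $\Q$.
\end{proposition}
\noindent{\em Proof:}
Here $-abcr=d(1-4abc)$. If $d$ is a square and $f$ is admissible, then by
{\bf (A)} this is a non-zero square in $\Q_p$ for the prime $p$ of
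Lemma~\ref{some}. So $f$ does not represent $r$, by {\bf (D)}.

If $d$ is not a square, choose $p$ with $v_p(d)$ odd, and take $f$ from
Lemma~\ref{every}. Then $r>0$, $v_p(-abcr)$ is odd, and $f$ is isotropic at all
other primes. So $f$ represents $r$, by {\bf (D)} and {\bf (E)}.

The last claim follows because all negative numbers are non-squares and, by the
four-square theorem, the order of $\Q$ is diophantine.\qed

\end{document}
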